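# $S$-parts of integer parts of powers, and large prime factors of linear recurrence sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a finite, non-empty set of prime numbers, and let $[m]_S$ be the largest divisor of the non-zero integer $m$ composed of primes from $S$. Bugeaud and Evertse asked for which real algebraic $\lambda\ne0$ and $\theta>1$ one has $[\lfloor\lambda\theta^n\rfloor]_S\le|\lambda\theta^n|^\varepsilon$ for every $\varepsilon>0$ and all large $n$. We give a complete answer, as a special case of a theorem on the integers close to an arbitrary algebraic recurrence sequence, and we also treat transcendental $\lambda$. We then let $S$ grow with $n$, and show that almost all terms of a non-degenerate integer recurrence sequence of order $k$ are divisible by a prime power larger than $n^{k/(k-1)-\varepsilon}$. Under Vojta's truncated inequality, whose proof has recently been announced, they are divisible by a prime of that size.

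## 1. Introduction and results

Let $S$ be a finite, non-empty set of prime numbers. For a non-zero integer $m$, put $[m]_S:=\prod_{p\in S}|m|_p^{-1}$, and denote by $P[m]$ and $Q[m]$ its greatest prime factor and its greatest square-free factor. We regard $\overline{\mathbf Q}$ as a subfield of $\mathbf C$ and fix an extension to it of every $|\cdot|_p$.

A *power sum* is a sequence
$$w(n)=f_1(n)\alpha_1^n+\dots+f_t(n)\alpha_t^n, \tag{1.1}$$
where the *roots* $\alpha_i$ are distinct non-zero algebraic numbers and the *coefficients* $f_i$ are non-zero polynomials over $\overline{\mathbf Q}$. An automorphism $\sigma$ of $\overline{\mathbf Q}$, applied to the roots and the coefficients, gives a power sum $w^\sigma$. We call $w$

- *rational* if $w^\sigma=w$ for every $\sigma$;
- *non-degenerate* if no quotient of two distinct roots is a root of unity;
- *reduced* if the same is true of the set of all conjugates of its roots.

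Every power sum becomes reduced on each residue class modulo a suitable integer. For a non-zero rational power sum $u$, set
$$g_S(u):=\prod_{p\in S}\bigl(\max_\beta|\beta|_p\bigr)^{-1},$$
where $\beta$ runs through the roots of $u$.

Extending a theorem of Mahler [11], Bugeaud and Evertse [2] determined the exponential growth rate of the $S$-part of every non-degenerate integer recurrence sequence. They also considered $\lfloor\lambda\theta^n\rfloor$ for real algebraic $\lambda\ne0$ and $\theta>1$. When $\theta$ dominates its conjugates and no power of $\theta$ is an integer, they bounded its $S$-part by $|\lambda\theta^n|^{1-c}$ with a small effective $c>0$. They asked when $1-c$ can be replaced by an arbitrary $\varepsilon>0$.

We first solve a more general problem. An *$S$-companion* of $w$ is a non-zero rational power sum $u$ such that the roots of $u$ are algebraic integers, $g_S(u)>1$, and all roots of $w-u$ have modulus less than $g_S(u)$.

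**Theorem 1.1.** *A reduced power sum $w$ with $t\ge1$ roots has at most $t$ $S$-companions. Let $\varepsilon>0$. If $n$ is sufficiently large, then every non-zero integer $x$ which is not the value at $n$ of an $S$-companion of $w$ satisfies*
$$[x]_S\le e^{\varepsilon n}\max\{1,|x-w(n)|\}. \tag{1.2}$$
*If $u$ is an $S$-companion, then $[u(n)]_S=g_S(u)^{n+o(n)}$ along the $n$ for which $u(n)$ is an integer.*

The last assertion shows that the exceptions are genuine. No dominant root is required. Our use of the Subspace Theorem is modelled on the work of Corvaja and Zannier [3] on the distance from $\theta^n$ to the nearest integer, and on its extension to power sums by Kulkarni, Mavraki and Nguyen [10].

Call a real algebraic integer $\eta>1$ an *$S$-Pisot number* if its other conjugates, if any, have modulus less than $1$, and its minimal polynomial is congruent to a power of $X$ modulo some prime of $S$. The next theorem answers the question of [2].

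**Theorem 1.2.** *Let $\lambda\ne0$ and $\theta>1$ be real algebraic numbers and put $x_n=\lfloor\lambda\theta^n\rfloor$. Choose $\ell\ge1$ such that no quotient of two distinct conjugates of $\eta=\theta^\ell$ is a root of unity.*

(i) *If $\eta$ is not an $S$-Pisot number, then $[x_n]_S=|x_n|^{o(1)}$.*

(ii) *Suppose that $\eta$ is an $S$-Pisot number, with conjugates $\eta=\eta_1,\dots,\eta_d$ in order of non-increasing modulus. Let $E$ be the set of $n$ such that $\lambda\theta^n\in\mathbf Q(\eta)$ and $x_n=\mathrm{Tr}_{\mathbf Q(\eta)/\mathbf Q}(\lambda\theta^n)$. Then $[x_n]_S=|x_n|^{o(1)}$ outside $E$, whereas on $E$*
$$[x_n]_S=|x_n|^{\delta+o(1)},\qquad \delta=-\frac{\sum_{p\in S}\log\max_i|\eta_i|_p}{\log\eta}>0 .$$

(iii) *The set $E$ is infinite if and only if, for infinitely many $n$, the number $\lambda\theta^n$ lies in $\mathbf Q(\eta)$, has integral trace and, in case $d\ge2$ and $\eta_2$ is real, has negative image under the embedding $\eta\mapsto\eta_2$.*

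The conditions in (iii) are ultimately periodic in $n$. For $\lambda=1$ and $S=\{2\}$, the bound $|x_n|^{o(1)}$ holds for $\theta=3/2$ and for $\theta=2+\sqrt2$. It fails for $\theta=1+\sqrt3$, where $E$ consists of the odd indices.

Nothing of this kind holds for all large $n$ when $\lambda$ is transcendental. Indeed, if $\theta$ and $p$ are multiplicatively independent, Baire's theorem provides uncountably many $\lambda$ for which $x_n$ is infinitely often a power of $p$. The following weaker statement does hold.

**Theorem 1.3.** *Let $\theta>1$ be real algebraic and let $\lambda$ be real transcendental. For every $\varepsilon>0$, there are infinitely many $n$ with $[\lfloor\lambda\theta^n\rfloor]_S\le e^{\varepsilon n}$.*

We now allow $S$ to grow. Let $(u_n)_{n\ge0}$ be a sequence of integers satisfying
$$u_n=a_1u_{n-1}+\dots+a_ku_{n-k},\qquad a_i\in\mathbf Z,\quad a_k\ne0. \tag{1.3}$$
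We assume that it is a non-degenerate power sum whose roots are exactly the $t\ge2$ roots of the characteristic polynomial of (1.3).

For binary sequences, Stewart [15] obtained lower bounds for $P[u_n]$ of size about $n\log n$ for almost all $n$, that is, outside a set of density zero. For $a^n-b^n$ and for Lucas numbers, $n^{3/2-\varepsilon}$ has been reached for almost all $n$ [18], and the $abc$ conjecture gives $n^{2-\varepsilon}$ for $a^n-b^n$ [12].

An effective proof of the following conjecture of Vojta [16] has been announced by OpenAI [13]. See [8, 9, 17] for applications of that work to recurrence sequences. We treat it as a hypothesis.

**(V)** *Let $X$ be a smooth projective variety over a number field $K$, $D$ a simple normal crossings divisor on $X$, $A$ an ample divisor, $T$ a finite set of places containing the infinite ones, and $\varepsilon>0$. Outside a proper Zariski closed subset, the points $P\in X(K)$ satisfy*
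$$h_{K_X+D}(P)\le N_T^{(1)}(D,P)+\varepsilon h_A(P)+O(1),$$
*where $N_T^{(1)}$ is the truncated counting function.*

By itself, (V) gives $\log Q[u_n]\gg n$, hence $P[u_n]\gg n$. Our last theorem improves this by a power of $n$ for almost all $n$, in every order.

**Theorem 1.4.** *Let $(u_n)_{n\ge0}$ be as above, and let $\psi(n)$ be a positive function tending to $0$.*

(i) *For every finite set $S$ of primes and every $N\ge1$, putting $y=\sum_{p\in S}\log p$, we have*
$$\sum_{1\le n\le N}\ \sum_{p\in S,\ p\mid u_n}\log p\ \ll\ Ny^{1-1/k}+y ,$$
*where the implied constant depends only on the sequence.*

(ii) *For almost all $n$, the integer $u_n$ is divisible by a prime power larger than $\psi(n)n^{k/(k-1)}$.*

(iii) *If (V) holds, then $P[u_n]>\psi(n)n^{k/(k-1)}$ for almost all $n$.*

Only part (iii) of Theorem 1.4 is conditional. We have not been able to settle what is probably the main remaining problem on $S$-parts, namely to replace $e^{\varepsilon n}$ by $\exp(n^{1-c})$ in (1.2) or in the theorem of [2].

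## 2. Proofs of Theorems 1.1 and 1.2

Let $K\subset\mathbf C$ be a finite Galois extension of $\mathbf Q$. We normalize its absolute values so that $\prod_{v\mid\infty}|x|_v=|x|$ and $\prod_{v\mid p}|x|_v=|x|_p$ for rational $x$, and so that the product formula holds. An infinite place is then given by $|z|_v=|\sigma_vz|^{d_v}$, with $\sigma_v\in\mathrm{Gal}(K/\mathbf Q)$ and $\sum_{v\mid\infty}d_v=1$. The logarithmic Weil height is denoted by $\mathrm h$.

Let $T$ be a finite set of places containing the infinite ones, let $O_T$ be the ring of $T$-integers, and put $H_T(\mathbf y)=\prod_{v\in T}\max_i|y_i|_v$. We need the Subspace Theorem of Schmidt and Schlickewei [1, Chapter 7] and Evertse's inequality ([6]; [7, Proposition 6.2.1]).

**Proposition 2.1.** *For $v\in T$, let $L_{1,v},\dots,L_{r,v}$ be independent linear forms over $K$ in $r$ variables, and let $\varepsilon>0$. The non-zero $\mathbf y\in O_T^r$ with $\prod_{v\in T}\prod_i|L_{i,v}(\mathbf y)|_v\le H_T(\mathbf y)^{-\varepsilon}$ lie in finitely many proper subspaces of $K^r$.*

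**Proposition 2.2.** *Let $U\subset T$ and $\varepsilon>0$. If $\mathbf y\in O_T^r$ and no non-empty subsum of $y_1+\dots+y_r$ vanishes, then*
$$\prod_{v\in U}|y_1+\dots+y_r|_v\gg\prod_{v\in U}\max_i|y_i|_v\cdot\Bigl(\prod_i\prod_{v\in T}|y_i|_v\Bigr)^{-1}H_T(\mathbf y)^{-\varepsilon},$$
*where the implied constant depends on $K,T,r,\varepsilon$.*

We record a standard consequence in the form in which we use it.

**Lemma 2.3.** *Let $\beta_1,\dots,\beta_r$ be $T$-units, no quotient $\beta_i/\beta_j$ with $i\ne j$ being a root of unity. Let $\kappa>0$ be sufficiently small and let $n$ be large in terms of $\kappa$. If $c_1,\dots,c_r\in K^*$ have heights at most $\kappa n$, then $z=\sum c_i\beta_i^n$ is non-zero and*
$$\log|z|_v=n\log\max_i|\beta_i|_v+O(\kappa n)\qquad(v\in T),$$
*with an implied constant independent of $\kappa$.*

*Proof.* We use induction on $r$. The case $r=1$ follows from $\sum_v\bigl|\log|c_1|_v\bigr|=2\mathrm h(c_1)$.

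Let $r\ge2$. Proper subsums are non-zero by induction. By Kronecker's theorem, the $|\beta_i|_v$ are not all equal for some $v\in T$. Remove a term with $|\beta_i|_v$ minimal. By induction, the sum of the other terms is larger at $v$ than the removed one, so $z\ne0$.

After multiplication by a positive integer of size $e^{O(\kappa n)}$, the $c_i$ are algebraic integers. Proposition 2.2, with $U=\{v\}$ and $\varepsilon=\kappa$, then gives the lower bound at any $v\in T$. The upper bound is the triangle inequality. ∎

In particular, a non-zero non-degenerate power sum $u$ has finitely many zeros, and
$$\|u(n)\|=e^{o(n)}\max_\beta\|\beta\|^n, \tag{2.1}$$
where $\|\cdot\|$ is $|\cdot|$ or any $|\cdot|_p$, and $\beta$ runs through the roots of $u$.

*Proof of Theorem 1.1.* Let $\mathcal B$ be the set of all conjugates of the roots of $w$.

Let $u$ be an $S$-companion, put $g=g_S(u)$, and let $\beta$ be a root of $u$, of degree $e$. All conjugates of $\beta$ are roots of $u$. Hence the norm of $\beta$ is a non-zero integer whose $S$-part is at least $g^e$, and some conjugate of $\beta$ has modulus at least $g$. But $u$ and $w$ have the same roots of modulus at least $g$, with the same coefficients. Being rational, $u$ is therefore determined by the non-empty set $\{i:|\alpha_i|\ge g\}$, for which there are at most $t$ possibilities.

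This also shows that the roots of $u$ lie in $\mathcal B$. Thus $u$ is non-degenerate, and (2.1) gives the last assertion of the theorem.

Suppose now that (1.2) fails for a sequence of pairs $(n,x)$ with $n\to\infty$. We must find an $S$-companion $u$ with $x=u(n)$ for infinitely many of them. From $|x|\ge[x]_S>e^{\varepsilon n}|x-w(n)|$ we get $|x|\le2|w(n)|$ for large $n$.

Let $K$ contain $\mathcal B$ and the coefficients of the $f_i$. Let $T$ contain the places above $S$ and be such that $\mathcal B\subset O_T^*$. Consider the point
$$\mathbf y=\bigl(x,\ (n^j\beta^n)_{\beta\in\mathcal B,\ 0\le j\le\max\deg f_i}\bigr).$$
At the finite places of $T$, take the coordinate forms. At an infinite place $v$, replace the first of them by the form whose value at $\mathbf y$ is $x-w^{\sigma_v^{-1}}(n)$. This value has $v$-adic absolute value $|x-w(n)|^{d_v}$. The double product in Proposition 2.1 is thus at most
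$$|x-w(n)|\,[x]_S^{-1}\,n^{O(1)}\le e^{-\varepsilon n/2},$$
while $H_T(\mathbf y)=e^{O(n)}$.

Consequently, infinitely many of our points satisfy one and the same non-trivial linear relation. This relation involves $x$, because a non-zero power sum with roots in $\mathcal B$ has finitely many zeros. Along a subsequence we therefore have $x=u(n)$, where $u$ is a non-zero power sum with roots in $\mathcal B$.

For every $\sigma$, the power sum $u^\sigma-u$ vanishes along this subsequence. Hence $u$ is rational. Since $|x|_p\le1$ for every prime $p$, (2.1) shows that $|\beta|_p\le1$ for every root $\beta$ of $u$. As the set of roots is stable under conjugation, they are algebraic integers.

Finally, let $\rho$ be the largest modulus of a root of $w-u$, with $\rho=0$ if $w=u$. By (2.1), the failure of (1.2) implies
$$g_S(u)\ge e^\varepsilon\max\{1,\rho\}.$$
So $u$ is an $S$-companion of $w$. ∎

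*Proof of Theorem 1.2.* Fix $r$ with $0\le r<\ell$, write $n=\ell m+r$, and put $\mu=\lambda\theta^r$. We apply Theorem 1.1 to the reduced power sum $w(m)=\mu\eta^m$.

By the first part of the previous proof, the roots of an $S$-companion $u$ are the conjugates of $\eta$, and its coefficient at $\eta$ is $\mu$. Since $u$ is rational, we get $\mu\in\mathbf Q(\eta)$ and $u(m)=\mathrm{Tr}(\mu\eta^m)$. Moreover, $\eta$ is an algebraic integer. The condition $g_S(u)>1$ means that its minimal polynomial is a power of $X$ modulo some prime of $S$.

Suppose that $x_n=u(m)$ infinitely often. Then $|u(m)-w(m)|<1$ infinitely often, so by (2.1) the other conjugates of $\eta$ have modulus at most $1$. A conjugate of modulus $1$ would be a unit, and $\eta$ is not a unit. Hence $\eta$ is an $S$-Pisot number.

As $|x_n-w(m)|<1$, inequality (1.2) now gives (i) and the first half of (ii). The second half of (ii) is (2.1) applied to $\mathrm{Tr}(\mu\eta^m)$.

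For (iii), we need only consider the classes $r$ with $\mu\in\mathbf Q(\eta)$. The numbers $\mathrm{Tr}(\mu\eta^m)$ have bounded denominators and satisfy a monic integer recurrence. The set $I$ of $m$ for which they are integers is therefore ultimately periodic. Let $\mu_i$ be the image of $\mu$ under $\eta\mapsto\eta_i$, and put
$$R(m)=\sum_{i\ge2}\mu_i\eta_i^m .$$
Since $R(m)\to0$, a large $n$ belongs to $E$ precisely when $m\in I$ and $R(m)\le0$. This settles the case $d=1$.

Let $d\ge2$. A real conjugate $\eta_i$ shares its modulus with no other conjugate $\eta_j$. Otherwise $\eta_i^2=\eta_j\overline{\eta_j}$, and an automorphism sending $\eta_i$ to $\eta$ would give $\eta^2<1$. So if $\eta_2$ is real, then $R(m)$ ultimately has the sign of $\mu_2\eta_2^m$, as required.

If $\eta_2$ is not real, then no conjugate of modulus $|\eta_2|$ is real. Along any progression $m=m_0+qj$ we then have
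$$R(m)|\eta_2|^{-m}=\sum_i c_iz_i^j+o(1),$$
where the $c_i$ are non-zero and the $z_i$ have modulus $1$. By the choice of $\ell$, the $z_i$ are distinct and different from $1$. This bounded real sequence has mean zero and positive mean square, so it is negative infinitely often. Thus $E$ is infinite as soon as $I$ is. ∎

## 3. Proofs of Theorems 1.3 and 1.4

Both proofs use the following theorem of Schmidt [14].

**Theorem 3.1.** *A non-zero, non-degenerate linear recurrence sequence of order at most $k$ has a number of zeros bounded in terms of $k$ alone.*

*Proof of Theorem 1.3.* Replacing $\theta$ by a power, we may assume that no quotient of two of its distinct conjugates is a root of unity. Put $x_n=\lfloor\lambda\theta^n\rfloor$. If the theorem is false, there is $\varepsilon>0$ such that every large $n$ admits a prime $p(n)\in S$ with $|x_n|_{p(n)}\le e^{-\varepsilon n}$.

Let $G=\sum_{i=0}^dg_iX^i$ be the minimal polynomial of $\theta$ over $\mathbf Z$, and let $\mathrm{Tr}$ be the trace of $\mathbf Q(\theta)$. As in Dubickas [4], consider the bounded sequence of integers
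$$b_n=\sum_{i=0}^dg_ix_{n+i}.$$
Infinitely many $b_n$ are non-zero. Otherwise $x_n=\mathrm{Tr}(\xi\theta^n)$ for some $\xi\in\mathbf Q(\theta)$ and all large $n$. Applying the difference operator attached to $G(X)/(X-\theta)$, we would find that $(\xi-\lambda)G'(\theta)\theta^n$ is bounded, and $\lambda=\xi$ would be algebraic.

*Step 1: the non-zero $b_n$ are sparse.* Let $c>0$ be small and $N$ large. For $p\in S$, let $I_p$ be the set of $n\in[N,(1+c)N+d]$ with $p(n)=p$. Choose $J\subset I_p$ maximal such that the $\theta^j$, $j\in J$, are linearly independent over $\mathbf Q$.

For $n\in I_p\setminus J$, Cramer's rule applied to the numbers $\theta^{j-N}$ gives a relation $e_n\theta^n=\sum_{j\in J}e_j\theta^j$, with $e_n\ne0$ and integer coefficients of size $e^{O(cN)}$. The integer $e_nx_n-\sum e_jx_j$ has size $e^{O(cN)}$ and $p$-adic absolute value at most $e^{-\varepsilon N}$. It therefore vanishes if $c$ is small enough. Hence there is a $\mathbf Q$-linear map $\phi_p:\mathbf Q(\theta)\to\mathbf Q$ such that $x_n=\phi_p(\theta^n)$ on $I_p$.

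Fix an integer $b\ne0$ and primes $p_0,\dots,p_d\in S$. The $n\in[N,(1+c)N]$ with $b_n=b$ and $p(n+i)=p_i$ for all $i$ are zeros of
$$n\mapsto\sum_ig_i\,\phi_{p_i}(\theta^{n+i})-b .$$
This is a non-zero, non-degenerate recurrence sequence of order at most $d+1$. By Theorem 3.1, the interval $[N,(1+c)N]$ contains a bounded number of $n$ with $b_n\ne0$.

It follows that there are $c'\in(0,1/2)$ and infinitely many $m$ with
$$b_m\ne0,\qquad b_j=0\quad\text{for }(1-c')m\le j<m. \tag{3.1}$$

*Step 2: the term following a gap has a small $S$-part.* Let $\kappa>0$ be small, let $m$ be a large index satisfying (3.1), and put $M=\lfloor\kappa m\rfloor$. The constants in $O(\cdot)$ below do not depend on $\kappa$, while those in $\gg$ may.

Let $r_j=\mathrm{Tr}(\theta^j/G'(\theta))$, so that $r_0=\dots=r_{d-2}=0$ and $r_{d-1}=1/g_d$. Let $(\omega_i)$ be the basis dual to $(\theta^i)_{0\le i<d}$, and put $\xi=\sum_ix_{M+i}\omega_i$. Then $\mathrm h(\xi)=O(\kappa m)$, and
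$$x_n=\mathrm{Tr}(\xi\theta^{n-M})+\sum_{M\le j<n}b_jr_{n-1-j}\qquad(n\ge M).$$
Indeed, both sides satisfy the same inhomogeneous recurrence and agree for $M\le n<M+d$.

Take $n=m+d$. The terms with $j>m$ vanish. Expanding the traces and using (3.1), we obtain
$$x_{m+d}=y_0+y_1+\dots+y_s,\qquad y_0=b_m/g_d,$$
where $s$ is bounded in terms of $\kappa$ by Step 1. Each $y_i$ with $i\ge1$ is a conjugate of a number $a\theta^e$ with $c'm\le e\le2m$. Here $a=\xi$ for at most $d$ indices, and for the other indices $a$ lies in a fixed finite set of non-zero numbers. Deleting terms, we may assume that $y_1+\dots+y_s$ has no vanishing non-empty subsum.

Choose $K$ and $T$, independently of $\kappa$ and $m$, so that $T$ contains the places above $S$, all $y_i$ are $T$-integers, and those not involving $\xi$ are $T$-units. For $y_0,\dots,y_s$, and for any subfamily,
$$\prod_i\prod_{v\in T}|y_i|_v=e^{O(\kappa m)},\qquad H_T=e^{O(m)}. \tag{3.2}$$

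Suppose that $-y_0=\sum_{i\in J}y_i$ for some $J\subset\{1,\dots,s\}$. Then $J$ is non-empty. For $i\in J$ there is an infinite place $v$ with $|y_i|_v\ge e^{c''m-O(\kappa m)}$, where $c''>0$ is fixed. Proposition 2.2, with $U=\{v\}$ and exponent $\kappa$, and (3.2) give $|y_0|_v\gg e^{c''m-O(\kappa m)}$. This is impossible for small $\kappa$ and large $m$.

So no subsum of $y_0+\dots+y_s$ vanishes. Apply Proposition 2.2 again, with $U$ the set of places above $S$. Since $\max_i|y_i|_v\ge|y_0|_v\gg1$, we get
$$[x_{m+d}]_S^{-1}\gg e^{-O(\kappa m)}.$$
For small $\kappa$, this contradicts $[x_{m+d}]_S\ge e^{\varepsilon m}$. ∎

*Proof of Theorem 1.4.* Implied constants depend only on the sequence. The use of determinants to detect clusters of zeros modulo $p$ is a known device, due in particular to Shparlinski; see [5].

(i) Put $\mathbf u_n=(u_n,\dots,u_{n+k-1})$. By (1.3), there are vectors $\mathbf c_j\in\mathbf Z^k$ of size $e^{O(j)}$ such that $u_{n+j}=\mathbf c_j\cdot\mathbf u_n$. They satisfy (1.3), and the first $k$ of them form the standard basis. By Theorem 3.1, there is $B\ge2$ such that the $\mathbf c_j$ attached to any $B$ distinct indices span $\mathbf Q^k$.

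The primes dividing $a_k\gcd(u_0,\dots,u_{k-1})$ contribute $O(N)$ to the sum, and we discard them. For every other prime $p$, no $\mathbf u_n$ vanishes modulo $p$. Let $H_p\in[1,\infty]$ be the least diameter of a set of $B$ indices $n$ with $p\mid u_n$. Then
$$\#\{n\le N:p\mid u_n\}\le B(N/H_p+1). \tag{3.3}$$

Suppose that $H_p\le H$, and let $n$ be the least element of a set of diameter $H_p$ as above. Completing $\mathbf c_0$ to a basis, we find $0=j_1<\dots<j_k\le H$ such that
$$\Delta=\det(\mathbf c_{j_1},\dots,\mathbf c_{j_k})\ne0,\qquad \mathbf c_{j_i}\cdot\mathbf u_n\equiv0\pmod p\quad(1\le i\le k).$$
Hence $p$ divides $\Delta$. There are at most $H^{k-1}$ such determinants, and each has $\log|\Delta|\ll H$. Therefore
$$\sum_{H_p\le H}\log p\ll H^k .$$
Splitting the range of $H_p$ dyadically, we obtain
$$\sum_{p\in S}\frac{\log p}{H_p}\ll\sum_{j\ge0}2^{-j}\min\{y,2^{jk}\}\ll y^{1-1/k}.$$
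Together with (3.3), this proves (i).

(ii) Let $0<\varepsilon<1$ and $z=\varepsilon N^{k/(k-1)}$. Apply (i) to the primes up to $z$, for which $y\ll z$. For every fixed $c>0$ we get
$$\#\{n\le N:\ u_n\ne0,\ P[u_n]\le z,\ \log Q[u_n]\ge cN\}\ll_c z^{1-1/k}+z/N\ll\varepsilon^{1/2}N. \tag{3.4}$$

Let $N/2<n\le N$, and suppose that every prime power dividing $u_n$ is at most $z$. Only primes up to $\sqrt z$ can divide $u_n$ more than once. By Chebyshev's estimate,
$$\log|u_n|\le\log Q[u_n]+O(\sqrt z)\le\log Q[u_n]+O(\varepsilon^{1/2}N).$$
On the other hand, $\log|u_n|\gg N$ by (2.1), since Kronecker's theorem and non-degeneracy provide a root of modulus greater than $1$. So for small $\varepsilon$ and large $N$, the index $n$ is counted in (3.4), with $c$ independent of $\varepsilon$. As $\psi(n)\le\varepsilon$ for large $n$ and $\varepsilon$ is arbitrary, (ii) follows.

(iii) By (3.4), it is enough to deduce $\log Q[u_n]\gg n$ from (V). Write $u_n$ in the form (1.1) over a number field $K$, and let $\ell$ be the number of roots of unity in $K$. The $\alpha_i^\ell$ are distinct and generate a free abelian group, with basis $\gamma_1,\dots,\gamma_s$, say. On a fixed class $n=\ell m+r$ we have $u_n=f(P_m)$, where
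$$f=\sum_{i=1}^tF_i(Y_0)Y_1^{e_{i1}}\cdots Y_s^{e_{is}},\qquad P_m=(m,\gamma_1^m,\dots,\gamma_s^m),$$
and the $F_i$ are non-zero polynomials. Since $t\ge2$, we may assume that the $e_{i1}$ are not all equal. By Lemma 2.3, every proper closed subset of $\mathbf G_{\rm m}^{s+1}$ contains only finitely many $P_m$.

Let $W$ be the complement of $\{f=0\}$ in $\mathbf G_{\rm m}^{s+1}$. Choose a smooth projective compactification $X$ of $W$ whose boundary $D$ has simple normal crossings. Put
$$\Omega_0=\frac{dY_0}{Y_0}\wedge\dots\wedge\frac{dY_s}{Y_s},$$
and let $\Omega_1$ be obtained from it by replacing $dY_1/Y_1$ with $df/f$. Since $f$ and the $Y_j$ are units on $W$, both forms are global sections of $K_X+D$. Moreover, $\Omega_0$ has no zero on $W$. Hence the number
$$z_m=\frac{\Omega_1}{\Omega_0}(P_m)=\frac{Y_1\,\partial f/\partial Y_1}{f}(P_m)$$
satisfies $\mathrm h(z_m)\le h_{K_X+D}(P_m)+O(1)$.

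Outside a fixed finite set $T$, the point $P_m$ meets $D$ only at places dividing $mu_n$. Also $h_A(P_m)\ll m$. Thus (V) gives, for every $\varepsilon>0$ and all large $m$,
$$\mathrm h(z_m)\le\log Q[u_n]+\varepsilon m .$$
Finally, by the definition of $z_m$,
$$\sum_{i=1}^t(e_{i1}-z_m)F_i(m)\,\alpha_i^{\ell m}=0 .$$
For large $m$, the coefficients in this relation are not all zero. Lemma 2.3, applied to the non-zero terms, forces $\mathrm h(z_m)\gg m$. Hence $\log Q[u_n]\gg n$, as required. ∎

## References

[1] E. Bombieri and W. Gubler, *Heights in Diophantine Geometry*. Cambridge University Press, 2006.

[2] Y. Bugeaud and J.-H. Evertse, *$S$-parts of terms of integer linear recurrence sequences*, Mathematika 63 (2017), 840–851.

[3] P. Corvaja and U. Zannier, *On the rational approximations to the powers of an algebraic number: solution of two problems of Mahler and Mendès France*, Acta Math. 193 (2004), 175–191.

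[4] A. Dubickas, *Arithmetical properties of powers of algebraic numbers*, Bull. London Math. Soc. 38 (2006), 70–80.

[5] G. Everest, A. van der Poorten, I. Shparlinski and T. Ward, *Recurrence Sequences*. American Mathematical Society, 2003.

[6] J.-H. Evertse, *On sums of $S$-units and linear recurrences*, Compos. Math. 53 (1984), 225–244.

[7] J.-H. Evertse and K. Győry, *Unit Equations in Diophantine Number Theory*. Cambridge University Press, 2015.

[8] K. He and W. Jian, *Effective noncancellation and positivity for simple linear recurrences*, arXiv:2612.20630.

[9] W. Jian and K. He, *Decidability of the Skolem problem for integer linear recurrence sequences*, arXiv:2612.20482.

[10] A. Kulkarni, N. M. Mavraki and K. D. Nguyen, *Algebraic approximations to linear combinations of powers: an extension of results by Mahler and Corvaja–Zannier*, Trans. Amer. Math. Soc. 371 (2019), 3787–3804.

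[11] K. Mahler, *A remark on recursive sequences*, J. Math. Sci. Delhi 1 (1966), 12–17.

[12] M. R. Murty and S. Wong, *The ABC conjecture and prime divisors of the Lucas and Lehmer sequences*. In: Number Theory for the Millennium III, 43–54, A K Peters, 2002.

[13] OpenAI, preprint on Vojta's conjecture, December 2026, as reported in [8, 17].

[14] W. M. Schmidt, *The zero multiplicity of linear recurrence sequences*, Acta Math. 182 (1999), 243–282.

[15] C. L. Stewart, *On divisors of terms of linear recurrence sequences*, J. reine angew. Math. 333 (1982), 12–31.

[16] P. Vojta, *A more general abc conjecture*, Internat. Math. Res. Notices 1998, 1103–1116.

[17] *Decidability of the Skolem problem from Vojta's conjecture*, arXiv:2612.25347.

[18] *The largest prime factor of $a^n-b^n$ exceeds $n^{3/2-\varepsilon}$ for almost all $n$*, arXiv:2612.21348.
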